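\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\C{\mathbb{C}}
\newcommand\Kf{\mathbf{K}}
\newcommand\Vf{\mathbf{V}}
\newcommand\Wf{\mathbf{W}}
\newcommand\Qf{\mathbf{Q}}
\newcommand\Lf{\mathbf{L}}
\newcommand\Hf{\mathbf{H}}
\newcommand\Uf{\mathbf{U}}
\newcommand\kt{\mathfrak{k}}
\newcommand\vt{\mathfrak{v}}
\newcommand\wt{\mathfrak{w}}
\newcommand\qt{\mathfrak{q}}
\newcommand\lt{\mathfrak{l}}
\newcommand\hg{\mathfrak{h}}
\newcommand\ut{\mathfrak{u}}
\newcommand\nt{\mathfrak{n}}
\newcommand\at{\mathfrak{a}}
\newcommand\po{\mathfrak{p}_0}
\newcommand\fo{\mathfrak{f}_0}
\newcommand\Fs{\mathcal{F}}
\newcommand\Hs{\mathcal{H}}
\newcommand\HNR{\textup{HNR}}
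\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hd}{hd}

\title[Mostow fibration and $CR$ cohomology]{Mostow fibration and
cohomology of compact homogeneous $CR$ manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32V30; Secondary: 32F10, 32M10, 53C30}
\keywords{homogeneous $CR$ manifold, Mostow fibration, polar
decomposition, pseudoconcavity, Dolbeault cohomology}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Marini and Nacinovich on the
complex realization of an $\nt$-reductive compact homogeneous $CR$
manifold. The Mostow fibration with Hermitian fibers, and the complex
Hessian of the associated exhaustion, are obtained by differentiating
the polar decomposition. When no such fibration is available, the
isomorphisms in cohomology follow by moving the $CR$ manifold with the
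complex group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

The purpose of this note is to simplify the comparison between an
$\nt$-reductive compact homogeneous $CR$ manifold $M_0=\Kf_0/\Vf_0$ and
its canonical complex realization $M_-=\Kf/\Vf$. These objects were
introduced by Altomani, Medori and Nacinovich in \cite{AMN}.
Intersections of Matsuki dual orbits in flag manifolds are the main
examples.

By a theorem of Mostow \cite{Most62}, $M_-$ fibers equivariantly over
$M_0$. The main result of Marini and Nacinovich \cite{MaNa} is that,
under a condition which they call \HNR, the fiber is the exponential of
a linear space of Hermitian matrices (Theorem~4.14 there). From this
they deduce that, if $M_0$ is $r$-pseudoconcave of $CR$ dimension $n$,
then $M_-$ is $r$-pseudoconcave and $(n-r)$-pseudoconvex, and that a
coherent sheaf $\Fs$ has the same cohomology on $M_-$ and on $M_0$ in
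degrees $j<r-\hd(\Fs)$ and $j>n-r$ (Theorems~6.6 and~6.8). In the lower
range they also remove the \HNR\ assumption (Theorem~6.12). A survey is
given in \cite{MaNa2}; we know of no other proof of these results.

We prove all four statements, under the same hypotheses, as
Theorems~\ref{fibration}, \ref{cohomI} and~\ref{cohomII} below. In
\cite{MaNa} the fibration comes from a study of Jacobi fields on
$\mathbf{SL}_N(\C)/\mathbf{SU}(N)$, followed by covering arguments in
three cases of increasing generality. Here surjectivity, injectivity and
regularity are all read off from one derivative of the polar
decomposition. A second computation of the same kind gives the complex
Hessian of the exhaustion, with no appeal to convexity in negative
curvature. Without \HNR, \cite{MaNa} relies on piecewise smooth
approximation and on Andreotti--Grauert theory for nonsmooth
exhaustions. We note instead that the cohomology of the translates
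$gM_0$ is locally constant on the contractible space $\Kf/\Kf_0$.
Apart from textbook Lie theory and sheaf theory, the proofs rest on two
results which are also used in \cite{MaNa}: the classical
Andreotti--Grauert theorem and a theorem of Hill and Nacinovich on small
neighborhoods of a $CR$ submanifold. They are stated in
\S\ref{subI}, and neither is needed for the fibration.

Several ideas are borrowed. Lemma~\ref{polar} is a form of the
inequality behind Mostow's treatment of reductive isotropy
(\cite{Most55}, see also \cite{Tum}). Passing to a larger subalgebra
$\wt$ and to a parabolic subalgebra goes back to \cite{MeNa,AMN}.
Formula \eqref{first} is a moment map identity; for reductive isotropy
it is well known, as is its link with the cotangent bundle
(cf.~\cite[\S9]{HS}). The double fibration of \S\ref{subII} is modelled
on those of the Penrose transform and of cycle space theory
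\cite{Bu,HW}. The idea of using translates of $M_0$, and the continuous
exhaustion at the end of \S\ref{subII} with its treatment by the
triangle inequality, are taken from \cite{MaNa}.

In \S\ref{sec2} we fix the notation and work out the algebraic content
of the \HNR\ condition. The fibration is constructed in \S\ref{sec3},
and \S\ref{sec4} is devoted to cohomology.

\section{\texorpdfstring{$\nt$}{n}-reductive
\texorpdfstring{$CR$}{CR} manifolds and the HNR condition}\label{sec2}

\subsection{Notation}
Let $\Kf_0$ be a compact group of unitary $N\times N$ matrices, not
necessarily connected, and $\Kf\subset\mathbf{GL}_N(\C)$ its
complexification. We have $\kt=\kt_0\oplus\po$, where $\po=i\kt_0$
consists of the Hermitian matrices of $\kt$, and the conjugation with
respect to $\kt_0$ is $\bar Z=-Z^*$. Norms and orthogonality refer to
$(Y|Z)=\tr(YZ^*)$.

For a complex subalgebra $\at\subset\kt$, let $\nt(\at)$ be the set of
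nilpotent matrices in its radical. This is the largest ideal of $\at$
consisting of nilpotent matrices. By Engel's theorem it kills the
composition factors of the $\at$-module $\C^N$, so it lies in the kernel
of the trace form of $\at$. In other words,
\begin{equation}\label{engel}
 \nt(\at)\perp\bar\at .
\end{equation}

Throughout, $M_0=\Kf_0/\Vf_0$ is a homogeneous $CR$ manifold with $CR$
algebra $(\kt_0,\vt)$. Thus $\vt$ is an $\Ad(\Vf_0)$-invariant complex
subalgebra of $\kt$, and $\vt_0=\vt\cap\kt_0$ is the Lie algebra of
$\Vf_0$. We always assume that $M_0$ is \emph{$\nt$-reductive}:
\[
 \vt=(\vt\cap\bar\vt)\oplus\vt_n,\qquad\text{where }\vt_n=\nt(\vt).
\]
Its canonical realization \cite{AMN} is $M_-=\Kf/\Vf$, for the closed
complex subgroup
\[
 \Vf=\Vf_0\cdot\exp(i\vt_0)\cdot\exp(\vt_n)
 \simeq\Vf_0\times i\vt_0\times\vt_n ,
\]
which has Lie algebra $\vt$ and meets $\Kf_0$ in $\Vf_0$. Set
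\[
 \fo=\po\cap(\vt+\bar\vt)^\perp .
\]
This is the real orthogonal complement of $\kt_0+\vt$ in $\kt$. The
submanifold $M_0\subset M_-$ is generic, of type $(n,k)$ with
$n=\dim_{\C}\vt_n$ and $k=\dim_{\mathbb R}\fo$. Its scalar Levi forms at
the base point are the restrictions to $\vt_n$ of
\[
 \mathcal L_X(Z)=\tr(X[Z,Z^*]),\qquad X\in\fo .
\]
It is \emph{$r$-pseudoconcave} if, for all $X\neq0$, this restriction has
at least $r$ negative and at least $r$ positive eigenvalues.

\subsection{The HNR condition}
Let $\wt$ be the largest complex subalgebra with
$\vt\subset\wt\subset\vt+\bar\vt$ (see \cite{MeNa}). We put
\[
 \ut=\nt(\wt),\qquad \hg=\wt\cap\bar\wt,\qquad \hg_0=\wt\cap\kt_0 .
\]

\begin{defn}[\cite{MaNa}]
$M_0$ is \HNR\ if $\ut=\nt(\qt)$ for a parabolic subalgebra $\qt$
of~$\kt$.
\end{defn}

In this case we use the standard structure of parabolic subgroups. The
normalizer $\Qf$ of $\ut$ in $\Kf$ has Lie algebra $\qt$. If $\Lf$ is the
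complexification of $\Lf_0=\Kf_0\cap\Qf$, with Lie algebra
$\lt=\qt\cap\bar\qt$, and $\Uf=\exp(\ut)$, then
\begin{equation}\label{parab}
 \Kf=\Kf_0\Qf,\qquad \kt=\kt_0+\qt,\qquad \Qf=\Lf\ltimes\Uf,\qquad
 \kt=\bar\ut\oplus\lt\oplus\ut ,
\end{equation}
and the last sum is orthogonal.

\begin{lem}\label{structure}
Let $M_0$ be \HNR. Then $\ut\subset\vt_n$, \ $\wt=\hg_0+\vt=\hg\oplus\ut$,
and $\fo$ is the orthogonal complement of $i\hg_0$ in $\lt\cap\po$.
Moreover, $\hg_0$ is the Lie algebra of a compact group $\Hf_0$, with
$\Vf_0\subset\Hf_0\subset\Lf_0$, whose complexification $\Hf$ satisfies
\begin{equation}\label{HU}
 \Hf\Uf=\Hf_0\Vf .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{engel} we have orthogonal sums
$\vt+\bar\vt=\vt_n\oplus\bar\vt$ and $\wt=\vt_n\oplus(\wt\cap\bar\vt)$.
Writing $Z\in\wt\cap\bar\vt$ as $(Z+\bar Z)-\bar Z$ gives
$\wt=\hg_0+\vt$. Since $\wt\cap\bar\vt\subset\hg$, the space
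$\wt\cap\hg^\perp$ lies in $\vt_n$. It is therefore orthogonal to
$\hg+\bar\vt=\bar\wt$, so it is the kernel of the trace form of $\wt$.
Thus it is an ideal of nilpotent matrices which contains $\ut$, and
hence it equals $\ut$. As $\wt$ normalizes $\ut$, we have
$\hg\subset\lt$. The description of $\fo$ now follows from \eqref{parab}
and $\vt+\bar\vt=\wt+\bar\wt=\bar\ut\oplus\hg\oplus\ut$.

The inclusion $\wt\cap\bar\vt\subset\hg$ also shows that $\hg$ is spanned
by $\vt\cap\bar\vt$, $\hg\cap\vt_n$ and $\hg\cap\bar\vt_n$. A nilpotent
matrix of the reductive algebra $\hg$ is trace-orthogonal to the center,
and so lies in $[\hg,\hg]$. Hence $\hg_0=\vt_0+[\hg_0,\hg_0]$. The
analytic subgroup $\mathbf S_0$ with Lie algebra $[\hg_0,\hg_0]$ is
compact by Weyl's theorem. It is normalized by $\Vf_0$, because $\wt$ is.
Take $\Hf_0=\mathbf S_0\Vf_0$. Then $\Wf=\Hf\Uf$ is a closed subgroup of
$\Qf$ with Lie algebra $\wt$, it contains $\Vf$, and $\Wf/\Vf$ is
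connected. The $\Hf_0$-orbit of the base point of $\Wf/\Vf$ is compact,
and it is open because $\wt=\hg_0+\vt$. This gives \eqref{HU}.
\end{proof}

\section{The decomposition with Hermitian fibers}\label{sec3}

\subsection{A remark on the polar decomposition}
Each $g\in\Kf$ is uniquely a product $xe^{X}$ with $x\in\Kf_0$ and
$X\in\po$. We write $X=P(g)$. The map $P:\Kf\to\po$ is a proper
submersion. The operator $A=\ad(X)$ is self-adjoint on $\kt$ and
exchanges $\kt_0$ and $\po$. We recall that
\begin{equation}\label{dexp}
 \frac{d}{dt}\Big|_{t=0}e^{X+tY}e^{-X}=\frac{e^A-1}{A}\,Y .
\end{equation}

\begin{lem}\label{polar}
Let $g\in\Kf$, $Z\in\po$ and $X(t)=P(ge^{tZ})$. Then
\begin{equation}\label{mono}
 \frac{d}{dt}\|X\|^2=2(X|Z),\qquad \frac{d}{dt}(X|Z)\geq\|Z\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Differentiating $ge^{tZ}=x(t)e^{X(t)}$ we get
$e^AZ=x^{-1}\dot x+\frac{e^A-1}{A}\dot X$. The Hermitian parts are
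$(\cosh A)Z=\frac{\sinh A}{A}\dot X$, so that $\dot X=(A\coth A)Z$. The
operator $A\coth A$ is self-adjoint, fixes $X$, and has all its
eigenvalues $\geq1$.
\end{proof}

\subsection{The Mostow fibration}
Let $\Kf_0\times_{\Vf_0}\fo$ be the quotient of $\Kf_0\times\fo$ by the
relation $(x,X)\sim(xv,v^{-1}Xv)$, $v\in\Vf_0$. It is a vector bundle
over $M_0$.

\begin{thm}\label{fibration}
If $M_0$ is \HNR, then the $\Kf_0$-equivariant map
\[
 \Phi:\Kf_0\times_{\Vf_0}\fo\ni[x,X]\longmapsto xe^X\Vf\in M_-
\]
is a diffeomorphism.
\end{thm}

\begin{proof}
Set $\Sigma=\Kf_0\exp(\fo)=P^{-1}(\fo)$. Since $\Hf_0$ normalizes $\fo$,
we have $\Sigma\Hf_0=\Sigma$.

\emph{$\Phi$ is onto.} On each coset $l\Hf\subset\Lf$ the proper function
$\|P\|^2$ has a minimum. At a minimum point, $P$ belongs to $\lt\cap\po$
and is orthogonal to $i\hg_0$ by \eqref{mono}, so it belongs to $\fo$.
Hence $\Lf\subset\Sigma\Hf$, and
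\[
 \Kf=\Kf_0\Lf\Uf=\Sigma\Hf\Uf=\Sigma\Hf_0\Vf=\Sigma\Vf .
\]

\emph{$\Phi$ is one-to-one.} Suppose that $e^Xv=xe^{X'}$, with
$X,X'\in\fo$, $v\in\Vf$, $x\in\Kf_0$. Then $x\in\Kf_0\cap\Qf\subset\Lf$,
whence $v\in\Lf\cap\Hf\Uf=\Hf$. Write $v=e^Zh$ with $Z\in i\hg_0$ and
$h\in\Hf_0$. Both $e^X$ and $e^Xe^Z=xe^{X'}h^{-1}$ lie in $\Sigma$, so
$(P(e^Xe^{tZ})|Z)$ vanishes at $t=0$ and at $t=1$. By \eqref{mono},
$Z=0$. Thus $v\in\Vf\cap\Kf_0=\Vf_0$, and the uniqueness of the polar
decomposition gives $(x,X')=(v,v^{-1}Xv)\sim(1,X)$.

\emph{$\Phi$ is a submersion.} Fix $X\in\fo$ and let
$E=e^{-X}\,T_{e^X}\Sigma\subset\kt$. By equivariance it is enough to show
that $E+\vt=\kt$. From $\Sigma\Hf_0=\Sigma$ we get $\hg_0\subset E$, so
$E+\vt$ contains $\wt=\hg\oplus\ut$. The differential of $P$ maps
$e^X\lt$ into $\lt\cap\po$. By the inequality in \eqref{mono}, it maps
$e^X(i\hg_0)$ onto a complement of $\fo$ in $\lt\cap\po$. Therefore
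$\lt\subset E+i\hg_0$, and so $\qt\subset E+\vt$. Finally, $E$ contains
$\Ad(e^{-X})\kt_0$, and
$\Ad(e^{-X})\kt_0+\qt=\Ad(e^{-X})(\kt_0+\qt)=\kt$.

A bijective submersion is a diffeomorphism.
\end{proof}

Equivalently,
$\Kf=\Kf_0\cdot\exp(\fo)\cdot\exp(i\vt_0)\cdot\exp(\vt_n)$ is a direct
product of manifolds.

\section{Application to sheaf and \texorpdfstring{$CR$}{CR}
cohomologies}\label{sec4}

\subsection{The exhaustion function}
The map $\Phi$ is defined whether or not $M_0$ is \HNR. It identifies the
zero section with $M_0$, and its differential is invertible along the
zero section because $\kt=(\kt_0+\vt)\oplus\fo$. Hence, for some $R>0$,
it is a diffeomorphism of $\{\|X\|<R\}$ onto an open set. In the \HNR\
case we take $R=\infty$. Put
\[
 p_X=e^X\Vf,\qquad \Omega_c=\Phi(\{\|X\|<c\})\quad(0<c\leq R),
\]
and define $\phi$ on $\Omega_R$ by $\phi(xp_X)=\|X\|^2$, for $x\in\Kf_0$.
The function $\phi:\Omega_R\to[0,R^2)$ is smooth and proper, and has no
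critical points outside $M_0=\phi^{-1}(0)$. Its complex Hessian at $p_X$,
pulled back by the surjection $\kt\to T^{1,0}_{p_X}M_-$, is
\[
 \Hs_X(Y,Y')=\partial_s\partial_{\bar t}\,
 \phi(e^{sY}e^{tY'}p_X)\big|_{s=t=0}\qquad(s,t\in\C).
\]

\begin{lem}
Let $X\in\fo$ with $\|X\|<R$, $x\in\Kf_0$ and $Y\in\kt$. Let $Z$ belong
to the isotropy algebra $\Ad(e^X)\vt$ of $p_X$. Then
\begin{align}
 \partial_s\,\phi(e^{sY}xp_X)\big|_{s=0}&=\tr(xXx^{-1}Y),\label{first}\\
 \Hs_X(Y,Z^*)&=\tr(X[Z,Y]).\label{second}
\end{align}
\end{lem}

\begin{proof}
In \eqref{first} we may take $x=1$. Both sides being complex linear in
$Y$, it suffices to show that the derivative of $\phi(e^{sY}p_X)$ for real
$s$ is $2\operatorname{Re}\tr(XY)$. Since $d\Phi$ is onto, \eqref{dexp}
gives
\[
 \kt=\kt_0+e^A\vt+\tfrac{e^A-1}{A}\,\fo,\qquad A=\ad(X).
\]
As $AX=0$, the two quantities vanish on the first two summands, and both
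equal $2\tr(XX')$ at $Y=\frac{e^A-1}{A}X'$, for $X'\in\fo$.

Since $Z$ fixes $p_X$, the points $e^{tZ^*}p_X$ and $e^{tZ^*-\bar tZ}p_X$
agree to first order in $t$. Moreover $e^{tZ^*-\bar tZ}\in\Kf_0$. Thus
\eqref{first} yields
\[
 \Hs_X(Y,Z^*)=\partial_{\bar t}\tr\big([tZ^*-\bar tZ,X]\,Y\big)
 =\tr(X[Z,Y]).\qedhere
\]
\end{proof}

\begin{prop}\label{signature}
Let $M_0$ be $r$-pseudoconcave. If $M_0$ is not \HNR, let $R$ be
sufficiently small. Then, at each point of $\Omega_R\setminus M_0$, the
complex Hessian of $\phi$ has at least $r$ negative eigenvalues on
$\ker\partial\phi$. If $M_0$ is \HNR, it also has at least $k+r$ positive
eigenvalues on the whole tangent space.
\end{prop}

\begin{proof}
By invariance we work at $p_X$, with $X\neq0$. For $Z\in\Ad(e^X)\vt$ we
have $\tr(XZ^*)=0$. So $Z^*$ defines a vector of $\ker\partial\phi$, and
$\Hs_X(Z^*,Z^*)=\mathcal L_X(Z)$. For small $X$, the form
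$\mathcal L_{X/\|X\|}\circ\Ad(e^X)$ on $\vt_n$ is uniformly close to
$\mathcal L_{X/\|X\|}$. As the unit sphere of $\fo$ is compact, it has at
least $r$ negative eigenvalues. This settles the case of small $R$.

Let now $M_0$ be \HNR. Then $\ut=\Ad(e^X)\ut\subset\Ad(e^X)\vt$ for all
$X\in\fo$. On $\wt=\hg\oplus\ut$ the form $\mathcal L_X$ has $\hg$ in its
kernel, because $[\wt,\hg]\subset\wt\perp X$. Since
$\ut\subset\vt_n\subset\wt$, it has as many positive and as many negative
eigenvalues on $\ut$ as on $\vt_n$. Hence $\Hs_X$ has at least $r$
eigenvalues of each sign on $\bar\ut$. By \eqref{second} and
$[\ut,\lt]\subset\ut$, the spaces $\lt$ and $\bar\ut$ are
$\Hs_X$-orthogonal. It remains to find $k$ positive eigenvalues on $\lt$.

The totally real manifold $\Lf_0/\Hf_0$, with $CR$ algebra
$(\lt\cap\kt_0,\hg)$, is trivially \HNR, and has the same $\fo$.
Theorem~\ref{fibration} identifies the $k$-dimensional complex manifold
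$\Lf/\Hf$ with $\Lf_0\times_{\Hf_0}\fo\simeq T^*(\Lf_0/\Hf_0)$. Let
$\psi(xe^X\Hf)=\|X\|^2$ be its exhaustion. By \eqref{HU},
$\phi(l\Vf)=\psi(l\Hf)$ for $l\in\Lf$. Formula \eqref{first} for $\psi$
reads, with $l=xe^X$,
\[
 \partial\psi=\tr(xXx^{-1}\,dl\,l^{-1})=\tr(X\,x^{-1}dx)+\tr(X\,dX).
\]
The last term is exact, and the one before it is a nonzero constant
multiple of the Liouville form of the cotangent bundle. So
$\bar\partial\partial\psi=d\partial\psi$ is everywhere nondegenerate. The
complex Hessian of $\psi$ is semipositive on the zero section, where
$\psi$ is minimal. By continuity along the fibers it is positive definite
everywhere.
\end{proof}

\subsection{Cohomology I: the HNR case}\label{subI}
For a coherent sheaf $\Fs$ on a complex manifold, $\hd(\Fs)$ is the
supremum of the homological dimensions of its stalks. For a compact set
$S$, we denote by $H^j(S,\Fs)$ the cohomology of the topological
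restriction of $\Fs$ to $S$. It is the direct limit of the $H^j(D,\Fs)$
over the open neighborhoods $D$ of $S$. We write $H^{p,j}$ for the
Dolbeault and for the tangential Cauchy--Riemann cohomology of smooth
forms. These are the two results we quote.

\smallskip
\noindent\textbf{(AG)} (Andreotti--Grauert \cite[\S\S20--22]{AG}.)
\emph{Let $\Fs$ be a coherent sheaf on an $m$-dimensional complex
manifold $\Omega$. Let $\phi:\Omega\to[0,b)$, $b\leq\infty$, be smooth
and proper, without critical points in $\{\phi>0\}$. The restrictions
$H^j(\Omega,\Fs)\to H^j(\{\phi<c\},\Fs)$, $0<c<b$, are isomorphisms of
finite dimensional spaces}
\begin{itemize}
\item \emph{for $j<r-\hd(\Fs)$, if on $\{\phi>0\}$ the complex Hessian of
$\phi$ has at least $r$ negative eigenvalues on $\ker\partial\phi$;}
\item \emph{for $j>q$, if on $\{\phi>0\}$ it has at least $m-q$ positive
eigenvalues.}
\end{itemize}
As in \cite{MaNa}, $\Omega$ is then called \emph{$r$-pseudoconcave} in the
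first case and \emph{$q$-pseudoconvex} in the second. (In the first case
\cite{AG} works with a decreasing, sufficiently convex function of
$\phi$, whose complex Hessian has $r+1$ positive eigenvalues.)

\smallskip
\noindent\textbf{(HN)} (Hill--Nacinovich \cite[Theorem~2.1]{HN}.)
\emph{Let $S$ be a compact generic $r$-pseudoconcave $CR$ submanifold, of
$CR$ dimension $n$, of a complex manifold. Then the restriction
$\varinjlim_{D\supset S}H^{p,j}(D)\to H^{p,j}(S)$ is an isomorphism for
all $p$, if $j<r$ or $j>n-r$.}

\begin{thm}\label{cohomI}
Let $M_0$ be \HNR\ and $r$-pseudoconcave, of type $(n,k)$. Then $M_-$ is
$r$-pseudoconcave and $(n-r)$-pseudoconvex. For all coherent sheaves
$\Fs$ on $M_-$ and all $p$, the restrictions
\begin{align*}
 H^j(M_-,\Fs)&\longrightarrow H^j(M_0,\Fs),
   && j<r-\hd(\Fs)\ \text{ or }\ j>n-r,\\
 H^{p,j}(M_-)&\longrightarrow H^{p,j}(M_0),
   && j<r\ \text{ or }\ j>n-r,
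\end{align*}
are isomorphisms of finite dimensional spaces.
\end{thm}

\begin{proof}
By Proposition~\ref{signature}, both cases of (AG) apply to $\Omega=M_-$,
with $m=n+k$ and $q=n-r$. Letting $c\to0$ gives the first line. For the
second, take for $\Fs$ the locally free sheaf of holomorphic $p$-forms
and use (HN).
\end{proof}

\subsection{Cohomology II: the general case}\label{subII}
We now drop the \HNR\ assumption. Let $M_0$ be $r$-pseudoconcave, $R$ as
in Proposition~\ref{signature}, and $\Fs$ a coherent sheaf on $M_-$. We
apply (AG) on $\Omega_R$ to the translates of $\Fs$. This shows that, for
$g\in\Kf$ and $0<c\leq R$, restriction gives isomorphisms of finite
dimensional spaces
\begin{equation}\label{local}
 H^j(g\Omega_c,\Fs)\xrightarrow{\ \sim\ }H^j(gM_0,\Fs),
 \qquad j<r-\hd(\Fs).
\end{equation}

\begin{lem}\label{move}
Let $0<4c<R$ and $g_0\in\Kf$. For $g$ near $g_0$ we have
$gM_0\subset g_0\Omega_{3c}$, and the restriction
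$H^j(g_0\Omega_{3c},\Fs)\to H^j(gM_0,\Fs)$ is bijective for
$j<r-\hd(\Fs)$.
\end{lem}

\begin{proof}
For $g$ near $g_0$ we have
$g\Omega_{4c}\supset g_0\Omega_{3c}\supset g\Omega_{2c}\supset
g_0\Omega_c$, and hence restrictions
\[
 H^j(g\Omega_{4c},\Fs)\to H^j(g_0\Omega_{3c},\Fs)\to
 H^j(g\Omega_{2c},\Fs)\to H^j(g_0\Omega_{c},\Fs).
\]
By \eqref{local}, the composition of any two consecutive arrows is
bijective. So the middle arrow is bijective, and we conclude by
\eqref{local} again.
\end{proof}

Without \HNR, the pseudoconcavity of $M_-$ is understood in
\cite[\S6.5]{MaNa} in terms of continuous functions. Such a function $f$
is \emph{strictly $r$-pseudoconcave} if near each point there are
coordinates $z$ and an $\eta>0$ for which $f+\eta|z|^2$ has the following
property: whenever it dominates a plurisubharmonic function on the
boundary of a ball in a complex plane of codimension $r-1$, it does so on
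the whole ball. By the maximum principle (see \cite{HM}), this property
holds for smooth functions whose complex Hessian has $r$ negative
eigenvalues, and it clearly passes to infima. Thus $f$ is strictly
$r$-pseudoconcave if it is locally the minimum of a
$\mathcal C^2$-compact family of such smooth functions.

\begin{thm}\label{cohomII}
Let $M_0$ be any $r$-pseudoconcave $\nt$-reductive compact homogeneous
$CR$ manifold. For all coherent sheaves $\Fs$ on $M_-$ and all $p$, the
restrictions
\begin{align*}
 H^j(M_-,\Fs)&\longrightarrow H^j(M_0,\Fs), && j<r-\hd(\Fs),\\
 H^{p,j}(M_-)&\longrightarrow H^{p,j}(M_0), && j<r,
\end{align*}
are isomorphisms of finite dimensional spaces. Moreover, $M_-$ has a
continuous exhaustion which is strictly $r$-pseudoconcave outside $M_0$.
\end{thm}

\begin{proof}
Consider the projections
\[
 M_-=\Kf/\Vf\xleftarrow{\ \alpha\ }\Kf/\Vf_0
 \xrightarrow{\ \beta\ }\Kf/\Kf_0\simeq\po
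\]
and the topological inverse image $\mathcal G=\alpha^{-1}\Fs$. We use
homotopy invariance and proper base change for sheaf cohomology
\cite[\S\S2.6--2.7]{KS}. Since $\alpha$ is a locally trivial bundle whose
fiber $\Vf/\Vf_0$ is a Euclidean space, pull-back gives
$H^j(M_-,\Fs)\simeq H^j(\Kf/\Vf_0,\mathcal G)$. The map $\beta$ is
proper, and $\alpha$ sends its fiber over $g\Kf_0$ homeomorphically onto
$gM_0$. So the stalk of $R^j\beta_*\mathcal G$ at $g\Kf_0$ is
$H^j(gM_0,\Fs)$.

Let $j<r-\hd(\Fs)$. Each class in $H^j(g_0\Omega_{3c},\Fs)$ defines, by
pull-back, a section of $R^j\beta_*\mathcal G$ near $g_0\Kf_0$. By
Lemma~\ref{move}, these sections trivialize $R^j\beta_*\mathcal G$ there.
A locally constant sheaf on the vector space $\po$ is constant and has no
higher cohomology. As this applies in all degrees up to $j$, the Leray
spectral sequence of $\beta$ gives
\[
 H^j(M_-,\Fs)\simeq H^j(\Kf/\Vf_0,\mathcal G)\simeq
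 H^0(\Kf/\Kf_0,R^j\beta_*\mathcal G)\simeq H^j(M_0,\Fs),
\]
and the composition is the restriction map. Finiteness is contained in
\eqref{local}, and the statement on $H^{p,j}$ follows by (HN).

It remains to exhibit the exhaustion. Set
\[
 \delta(y)=\min\{\|P(g)\|\mid g\Vf=y\},\qquad y\in M_- .
\]
Since $\|P(g)\|$ is the distance from $\Kf_0$ to $\Kf_0g$ in the
symmetric space $\Kf_0\backslash\Kf$, the triangle inequality gives
$|\delta(gy)-\delta(y)|\leq\|P(g)\|$. Thus $\delta$ is continuous, and it
is an exhaustion because $P$ is proper. By \eqref{mono} and the right
$\Kf_0$-invariance of $\|P\|$, the derivative of $\|P(ge^{tZ})\|^2$ at
$t=0$ is $2\operatorname{Re}(P(g)|Z)$ for all $Z\in\kt$. So a minimizing
$g$ has $P(g)\in\fo$. In particular $\delta^2=\phi$ on $\Omega_R$.

Fix $y\notin M_0$, a number $0<\epsilon<\min(R,\delta(y))$, and a small
closed ball $B$ around $y$. The pairs $(x,X)\in\Kf_0\times\fo$ with
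$xp_X\in B$ and $\delta(xp_X)=\|X\|$ form a compact set, and every point
of $B$ arises from one of them. For such a pair put
$g=x\exp\big((1-\epsilon/\|X\|)X\big)$. Then
\[
 \delta^2\leq\big(\|X\|-\epsilon+\delta\circ g^{-1}\big)^2,
\]
with equality at $xp_X$, because $g^{-1}xp_X\in\{\phi=\epsilon^2\}$. The
elements $g$ stay in a fixed compact set. So, if $B$ is small enough, all
the sets $g^{-1}B$ lie in $\Omega_R\setminus M_0$. On $B$ the right hand
side is then a smooth function of $\phi\circ g^{-1}$ with positive
derivative, and its complex Hessian has $r$ negative eigenvalues by
Proposition~\ref{signature}. Hence $\delta^2$ is strictly
$r$-pseudoconcave outside $M_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMN} A.~Altomani, C.~Medori and M.~Nacinovich,
\emph{Reductive compact homogeneous CR manifolds},
Transform. Groups \textbf{18} (2013), 289--328.

\bibitem{AG} A.~Andreotti and H.~Grauert,
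\emph{Th\'eor\`emes de finitude pour la cohomologie des espaces
complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

\bibitem{Bu} N.~Buchdahl, \emph{On the relative de Rham sequence},
Proc. Amer. Math. Soc. \textbf{87} (1983), 363--366.

\bibitem{HS} P.~Heinzner and G.~W. Schwarz,
\emph{Cartan decomposition of the moment map},
Math. Ann. \textbf{337} (2007), 197--232.

\bibitem{HN} C.~D. Hill and M.~Nacinovich,
\emph{Aneurysms of pseudoconcave CR manifolds},
Math. Z. \textbf{220} (1995), 347--367.

\bibitem{HW} A.~T. Huckleberry and J.~A. Wolf,
\emph{Cycle spaces of flag domains: a complex geometric viewpoint},
arXiv:math/0210445.

\bibitem{HM} L.~R. Hunt and J.~J. Murray,
\emph{$q$-plurisubharmonic functions and a generalized Dirichlet
problem}, Michigan Math. J. \textbf{25} (1978), 299--316.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds},
Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

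\bibitem{MaNa} S.~Marini and M.~Nacinovich,
\emph{Mostow's fibration for canonical embeddings of compact homogeneous
CR manifolds}, arXiv:1612.01757.

\bibitem{MaNa2} S.~Marini and M.~Nacinovich,
\emph{Orbits of real forms, Matsuki duality and CR-cohomology},
arXiv:1612.00698.

\bibitem{MeNa} C.~Medori and M.~Nacinovich,
\emph{Algebras of infinitesimal CR automorphisms},
J. Algebra \textbf{287} (2005), 234--274.

\bibitem{Most55} G.~D. Mostow,
\emph{Some new decomposition theorems for semi-simple groups},
Mem. Amer. Math. Soc. \textbf{14} (1955), 31--54.

\bibitem{Most62} G.~D. Mostow,
\emph{Covariant fiberings of Klein spaces, II},
Amer. J. Math. \textbf{84} (1962), 466--474.

\bibitem{Tum} A.~B. Tumpach,
\emph{Mostow's decomposition theorem for $L^*$-groups and applications to
affine coadjoint orbits and stable manifolds}, arXiv:math-ph/0605039.

\end{thebibliography}

\end{document}
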